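\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Unequal Frequencies]{Uniqueness of positive solutions of a cubic Schr\"odinger system with unequal frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The subject of this paper is the system
\[
\left\{
\begin{array}{lll}
\Delta u-\lambda_1u+\mu_1u^3+\beta uv^2=0 & \text{in} & \mathbb R^n,\\
\Delta v-\lambda_2v+\mu_2v^3+\beta u^2v=0 & \text{in} & \mathbb R^n,\\
u,v>0,\quad u,v\to0 & \text{as} & |x|\to\infty,
\end{array}
\right.
\]
with positive coefficients and $n\le3$. For $n=1$ we settle existence and uniqueness for all values of the five coefficients. For $n=2,3$ and $\lambda_1<\lambda_2$ we do so whenever $\beta\ge\mu_1\lambda_2/\lambda_1$, and we show that this threshold for uniqueness is optimal up to a constant factor. The starting point is the maximum principle for the quotients $v/u^\gamma$ with a free exponent $\gamma$.
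\end{abstract}
\maketitle

\section{Introduction}

Since the work of S. Manakov \cite{M} in 1974, pairs of cubic Schr\"odinger equations have served as the basic model for two interacting wave packets, first in nonlinear optics and later for mixtures of Bose--Einstein condensates. Their standing waves solve
\begin{equation}\label{sys}
\left\{
\begin{array}{lll}
\Delta u-\lambda_1u+\mu_1u^3+\beta uv^2=0 & \text{in} & \mathbb R^n,\\
\Delta v-\lambda_2v+\mu_2v^3+\beta u^2v=0 & \text{in} & \mathbb R^n,\\
u,v\to0 & \text{as} & |x|\to\infty,
\end{array}
\right.
\end{equation}
where $1\le n\le3$. The frequencies $\lambda_1,\lambda_2$, the self-interactions $\mu_1,\mu_2$ and the coupling $\beta$ are positive constants. A solution is \emph{positive} if both components are positive, and solutions are counted up to translation. A solution is \emph{nondegenerate} if the kernel of the linearized system in $H^2\times H^2$ is spanned by $(\partial_ju,\partial_jv)$, $1\le j\le n$.

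Positive solutions were constructed by variational methods in \cite{LW}, \cite{MMP}, \cite{BW}, \cite{AC} and \cite{S}. Let $U$ be the positive radial decaying solution of $\Delta U-U+U^3=0$, and put
\[
\Lambda(\kappa)=\inf_{\phi\in H^1\setminus\{0\}}\frac{\int(|\nabla\phi|^2+\kappa\phi^2)}{\int U^2\phi^2},\qquad
\beta_1=\mu_1\Lambda\Big(\frac{\lambda_2}{\lambda_1}\Big),\qquad
\beta_2=\mu_2\Lambda\Big(\frac{\lambda_1}{\lambda_2}\Big).
\]
Then $\Lambda(1)=1$, $\Lambda(\kappa)$ is strictly increasing and $\Lambda(\kappa)/\kappa$ is strictly decreasing. A. Ambrosetti and E. Colorado \cite{AC} obtained a positive solution under the assumption
\[
\beta<\min\{\beta_1,\beta_2\}\quad\text{or}\quad\beta>\max\{\beta_1,\beta_2\}.
\]
There is none if $\lambda_1<\lambda_2$ and $\mu_2\le\beta\le\mu_1$ (\cite{BW}, \cite{S}). B. Sirakov \cite{S} asked for the optimal range of existence, and partial answers are given in \cite{CZ}, \cite{BZZ} and \cite{WZZ}.

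He also conjectured uniqueness under the assumption
\[
\lambda_1=\lambda_2,\qquad\beta\notin[\min\{\mu_1,\mu_2\},\max\{\mu_1,\mu_2\}].
\]
J. Wei and W. Yao \cite{WY} proved this for $n=1$, and for $n=2,3$ when $\beta>\max\{\mu_1,\mu_2\}$. The remaining range of weak coupling has recently been treated by H.-G. Chen, Y. Liu, J. Wei and W. Yang \cite{CLWY}. In these results $u$ and $v$ turn out to be proportional, so that the theorem of M. Kwong \cite{K} applies. When $\lambda_1\ne\lambda_2$ the components are never proportional. The uniqueness theorems known to us in this case are either perturbative, as for small $\beta$ in \cite{I} and \cite{WY}, or restricted to least energy solutions (\cite{CZ}, \cite{WZZ}). For the corresponding question with a quadratic interaction, see \cite{CW}.

Our aim is to treat unequal frequencies. We borrow an idea of H. Jiang and W.-M. Ni \cite{JN} from the theory of the Gierer--Meinhardt system. They compared two components with different diffusion rates by applying the maximum principle to the quotient of one by a \emph{power} of the other. Choosing one exponent for the upper bound and another for the lower bound, they obtained optimal estimates and uniqueness. In \eqref{sys} the numbers $1/\lambda_1,1/\lambda_2$ play the part of the diffusion rates, and in one dimension this idea leads to a complete answer.

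\begin{theorem}\label{A}
Let $n=1$ and $\omega=\sqrt{\lambda_2/\lambda_1}$, so that
\[
\beta_1=\frac{\omega(\omega+1)}2\mu_1,\qquad\beta_2=\frac{\omega+1}{2\omega^2}\mu_2 .
\]
\begin{enumerate}
\item[(i)] If $(\beta-\beta_1)(\beta-\beta_2)>0$, then \eqref{sys} has exactly one positive solution, and it is nondegenerate.
\item[(ii)] If $\beta=\beta_1=\beta_2$, then the positive solutions are the pairs $(u_c,cu_c^\omega)$, $c>0$, where $u_c$ is the positive even decaying solution of
\[
u''-\lambda_1u+\mu_1u^3+\beta c^2u^{2\omega+1}=0 .
\]
\item[(iii)] In all other cases \eqref{sys} has no positive solution.
\end{enumerate}
\end{theorem}

\begin{remark}
The values of $\beta_1,\beta_2$ come from $U=\sqrt2\operatorname{sech}x$ and the eigenfunction $\operatorname{sech}^\omega x$. Theorem \ref{A} answers Sirakov's question for $n=1$ and removes the assumption $\lambda_1=\lambda_2$ from the classification in \cite{WY}. Explicit orbits like those in (ii) can be found by the trial orbit method \cite{R}. The point of (ii) is that there are no others.
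\end{remark}

In higher dimensions we have the following result.

\begin{theorem}\label{B}
Let $n=2$ or $3$, $\lambda_1<\lambda_2$ and
\begin{equation}\label{thr}
\beta\ge\frac{\lambda_2}{\lambda_1}\mu_1 .
\end{equation}
\begin{enumerate}
\item[(i)] If $\beta>\beta_2$, then \eqref{sys} has exactly one positive solution, and it is nondegenerate.
\item[(ii)] If $\beta\le\beta_2$, then \eqref{sys} has no positive solution.
\end{enumerate}
\end{theorem}

Nothing is assumed about the energy or the Morse index. Since $\beta_2<\mu_2$, part (i) covers all $\beta\ge\max\{\mu_1\lambda_2/\lambda_1,\mu_2\}$, and the range of Wei and Yao is recovered as $\lambda_2\to\lambda_1$. The factor $\lambda_2/\lambda_1$ cannot be dropped.

\begin{theorem}\label{C}
Let $n=2$ or $3$, and fix $\mu_1,\mu_2>0$ and $0<\varepsilon<U(0)^{-2}$. If $\lambda_2/\lambda_1$ is sufficiently large, then \eqref{sys} has at least two positive solutions whenever
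\[
\varepsilon\frac{\lambda_2}{\lambda_1}\mu_1\le\beta<\beta_1 .
\]
\end{theorem}

\begin{remark}
This interval is not empty, because $\Lambda(\kappa)\ge\kappa U(0)^{-2}$. Hence \eqref{thr} is optimal up to a constant factor, and Theorem \ref{A} does not extend to $n=2,3$. Multiplicity for \eqref{sys} has been studied before, see \cite{WZZ}. We include Theorem \ref{C}, whose proof follows the variational scheme of \cite{AC}, to mark the limits of Theorem \ref{B}. For $n=2,3$ we do not determine the number of solutions when \eqref{thr} fails.
\end{remark}

Section \ref{pre} fixes the notation. In Section \ref{max} we study the quotients $v/u^\gamma$. All exponents are needed for $n=1$, while for $n=2,3$ we use $\gamma=1$ together with the integral estimates of Section \ref{en}. Nondegeneracy is proved in Sections \ref{nd1} and \ref{nd2}. Theorems \ref{A} and \ref{B} follow by continuation in Section \ref{uni}, and Theorem \ref{C} is proved in Section \ref{mul}.

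\section{Preliminaries}\label{pre}

After exchanging the components and rescaling, we may and do assume
\[
\lambda_1=1,\qquad\lambda_2=\kappa=\omega^2\ge1 .
\]
We use three known results, valid for $n\le3$.
\begin{enumerate}
\item[(a)] $U$ is the only positive radial decaying solution of its equation. The form $\int(|\nabla\phi|^2+\phi^2-3U^2\phi^2)$ is coercive on the radial functions orthogonal to $U$ in $H^1$. This is Kwong's theorem \cite{K} combined with the minimizing property of $U$.
\item[(b)] After a translation, a positive solution of \eqref{sys} is radial, with $u',v'<0$ for $r=|x|>0$ (\cite{BS}; for $n=1$ see also \cite{I}).
\item[(c)] For $c>0$, the inequality $-\Delta\phi\ge c\phi^3$ has no positive solution in $\mathbb R^n$ (\cite[Section 8]{QS}).
\end{enumerate}
By the usual comparison argument, solutions of \eqref{sys} and $H^2$ solutions of its linearization decay exponentially, together with their derivatives.

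Until the end of Section \ref{nd2}, $(u,v)$ is a positive radial solution. Integrals without limits are over $\mathbb R^n$. We write
\[
p=u^2,\quad q=v^2,\quad w=\frac qp,\quad\xi=-\frac{u'}u,\quad\eta=-\frac{v'}v,\quad\delta_i=\beta-\mu_i,
\]
\[
V_1=\mu_1p+\beta q,\qquad V_2=\beta p+\mu_2q,\qquad\Pi=pV_1+qV_2 .
\]
The system becomes
\begin{equation}\label{ric}
\xi'=\xi^2-\frac{n-1}r\xi+V_1-1,\qquad\eta'=\eta^2-\frac{n-1}r\eta+V_2-\kappa .
\end{equation}
The functions $\xi,\eta$ are positive for $r>0$. They are bounded, since otherwise they would blow up at a finite radius. The difference $D=\eta-\xi$ satisfies
\begin{equation}\label{D}
D'=\Big(\xi+\eta-\frac{n-1}r\Big)D-g,\qquad g=\kappa-1-\delta_1p+\delta_2q .
\end{equation}

The maximum principle will be used in the following form.

\begin{lemma}\label{sign}
Let $y\in C^1[0,\infty)$ with $y(0)=y(\infty)=0$, and suppose that $y'$ has on $(0,\infty)$ the same sign as a function $f\in C[0,\infty)$. If $f$ is nondecreasing on every interval where $y>0$, then
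\[
y\le0,\qquad f(0)\le0,\qquad\limsup_{r\to\infty}f(r)\ge0 .
\]
\end{lemma}

\begin{proof}
On a maximal interval where $y>0$, we have $y'>0$ at some point, hence at all later points. Then $y$ cannot tend to zero at the right end. So $y\le0$. Consequently $y'$ cannot be positive throughout a neighborhood of $0$, or negative throughout a neighborhood of $\infty$.
\end{proof}

The next lemma reduces nondegeneracy to a radial problem.

\begin{lemma}\label{lin}
If $(u,v)$ is degenerate, then there are smooth bounded radial functions $h,k$, not both zero, such that $h',k'$ decay exponentially and
\begin{equation}\label{hk}
\begin{aligned}
-(r^{n-1}ph')'&=2r^{n-1}pX,& X&=\mu_1ph+\beta qk,\\
-(r^{n-1}qk')'&=2r^{n-1}qY,& Y&=\beta ph+\mu_2qk .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Expand a kernel element in spherical harmonics, or in even and odd parts if $n=1$. In degree $\ell\ge1$, write the radial profile as $(\phi,\psi)=(au',bv')$. By the equations for $u',v'$, the quadratic form of the linearization is
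\begin{multline*}
\int_0^\infty\Big(u'^2a'^2+v'^2b'^2+2\beta uvu'v'(a-b)^2\\
+\frac{\ell(\ell+n-2)-(n-1)}{r^2}(\phi^2+\psi^2)\Big)r^{n-1}dr .
\end{multline*}
So these degrees contribute only the translations, and there is a nonzero radial kernel element $(\phi,\psi)$. The functions $h=\phi/u$ and $k=\psi/v$ solve \eqref{hk}, and $X=\mu_1u\phi+\beta v\psi$ decays exponentially. Since $r^{n-1}ph'=r^{n-1}(u\phi'-u'\phi)\to0$ and $p$ decreases,
\[
|h'(r)|\le2r^{1-n}\int_r^\infty s^{n-1}|X|\,ds .
\]
The same argument applies to $k$.
\end{proof}

In one dimension there are additional identities.

\begin{lemma}\label{one}
Let $n=1$ and $G(r)=\int_r^\infty pqD\,ds$. Then $\xi',\eta'>0$, and $(\xi,\eta,\xi',\eta')\to(1,\omega,0,0)$ as $r\to\infty$. Moreover,
\begin{equation}\label{id}
p\xi'=\tfrac12pV_1+\beta G,\qquad q\eta'=\tfrac12qV_2-\beta G .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ric}, $(p\xi')'=pV_1'<0$ for $r>0$. Hence $0<p\xi'\le pV_1$, so $\xi'\to0$, and \eqref{ric} gives $\xi\to1$. Also
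\[
(p\xi'-\tfrac12pV_1)'=\tfrac12\beta(pq'-p'q)=-\beta pqD ,
\]
which we integrate over $(r,\infty)$. The proof for $\eta$ is the same.
\end{proof}

\section{Maximum principle}\label{max}

We begin with the exponent one. For $n=2,3$ we work under the assumption
\begin{equation}\label{H}
\beta\ge\kappa\mu_1,\qquad\beta>\mu_1,
\end{equation}
which is \eqref{thr} when $\kappa>1$.

\begin{proposition}\label{mono}
If $n=1$, or if \eqref{H} holds, then $v/u$ is nonincreasing in $r$, that is, $\eta\ge\xi$. Under \eqref{H} we also have $\delta_2w(0)\le\delta_1$.
\end{proposition}

\begin{proof}
Assume \eqref{H}. The function $y=r^{n-1}(uv'-vu')$ satisfies $y'=r^{n-1}uvg$, and $w$ increases on an interval where $y>0$. On such an interval $g/p=(\kappa-1)/p-\delta_1+\delta_2w$ is nondecreasing if $\delta_2\ge0$, and $g$ itself is nondecreasing if $\delta_2<0$. Lemma \ref{sign} gives $y\le0$ and $g(0)\le0$, which prove both claims.

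Now let $n=1$, with arbitrary $\mu_1,\mu_2,\beta$. By \eqref{id},
\[
2D'=\delta_1p-\delta_2q-2\beta\Big(\frac1p+\frac1q\Big)G .
\]
Subtracting \eqref{D}, we find
\[
D'+(\xi+\eta)D=\kappa-1-2\beta\Big(\frac1p+\frac1q\Big)G .
\]
Suppose that $D<0$ on a maximal interval $(r_1,r_2)$. Since $D(r_1)=0$ and $D'(r_1)\le0$, the right side is nonpositive at $r_1$, so $G(r_1)\ge0$. On the interval, $G$ and $1/p+1/q$ increase strictly. As $G(\infty)=0$, we get $r_2<\infty$, and the right side is negative at $r_2$. This contradicts $D(r_2)=0$, $D'(r_2)\ge0$.
\end{proof}

For the rest of this section let $n=1$, and let the exponent vary. Exactly one of the quotients $v/u^\gamma$ has a critical point at a given $r>0$. Its exponent is
\[
\gamma(r)=\frac{\eta(r)}{\xi(r)} .
\]
By Lemma \ref{one} and Proposition \ref{mono}, $\gamma$ extends to a smooth even function with $\gamma\ge1$ and $\gamma(\infty)=\omega$. For $t>0$ define
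\[
f_1(t)=\frac\beta{t(t+1)}-\frac{\mu_1}2,\qquad f_2(t)=\frac{\beta t^2}{t+1}-\frac{\mu_2}2 .
\]
The function $f_1$ decreases and $f_2$ increases. Let $\gamma_1,\gamma_2$ be their respective zeros. Since $f_i(\omega)$ is a positive multiple of $\beta-\beta_i$,
\begin{equation}\label{sg}
\operatorname{sgn}(\beta-\beta_1)=\operatorname{sgn}(\gamma_1-\omega),\qquad
\operatorname{sgn}(\beta-\beta_2)=\operatorname{sgn}(\omega-\gamma_2).
\end{equation}
We now show that $v/u^{\gamma_1}$ and $v/u^{\gamma_2}$ are monotone in opposite directions. This is the counterpart of the two-sided bounds of \cite{JN}.

\begin{theorem}\label{pinch}
Let $n=1$ and $r\ge0$.
\begin{enumerate}
\item[(i)] If $\gamma_2\le\gamma_1$, then $\gamma'(r)\ge0$ and $\gamma_2\le\gamma(r)\le\omega\le\gamma_1$.
\item[(ii)] If $\gamma_1\le\gamma_2$, then $\gamma'(r)\le0$ and $\gamma_1\le\omega\le\gamma(r)\le\gamma_2$.
\item[(iii)] If $\gamma\equiv\gamma_1$, then $\gamma_1=\gamma_2$.
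\end{enumerate}
\end{theorem}

\begin{proof}
We first derive an equation for $\gamma$. Insert $\eta=\gamma\xi$ into $\eta''=2\eta\eta'+V_2'$ and use $\xi''=2\xi\xi'+V_1'$. This gives
\begin{equation}\label{g1}
\xi\gamma''+2(\xi'-\gamma\xi^2)\gamma'=2\xi\big[\gamma(\gamma-1)\xi'+(\gamma\mu_1-\beta)p+\gamma(\gamma\beta-\mu_2)q\big].
\end{equation}
The sum of the identities \eqref{id} reads $(p+\gamma q)\xi'+q\xi\gamma'=\Pi/2$. With $f_i=f_i(\gamma)$ we have
\begin{equation}\label{mu}
\mu_1=\frac{2\beta}{\gamma(\gamma+1)}-2f_1,\qquad\mu_2=\frac{2\beta\gamma^2}{\gamma+1}-2f_2,
\end{equation}
and therefore
\begin{equation}\label{xi}
\xi'=\frac{\beta(p+\gamma^2q)}{\gamma(\gamma+1)}-\frac{f_1p^2+f_2q^2+q\xi\gamma'}{p+\gamma q}.
\end{equation}
Substitute \eqref{mu} and \eqref{xi} into the right side of \eqref{g1}. The terms containing $\beta$ explicitly cancel. After multiplication by $\xi$ we obtain
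\begin{equation}\label{g2}
(\xi^2\gamma')'-b\,\xi^2\gamma'=\frac{2\gamma\xi^2p^2(\gamma+1+2\gamma w)}{p+\gamma q}\,F(\gamma,w),
\end{equation}
where $b=2\eta(p+q)/(p+\gamma q)\ge0$ and
\[
F(t,w)=R(t,w)f_2(t)-f_1(t),\qquad R(t,w)=\frac{w\,(2+(t+1)w)}{t+1+2tw}.
\]
Part (iii) follows at once from \eqref{g2}.

Next we determine the sign of $F$. The function $R$ increases in $w$ and decreases in $t$, while $tR$ increases in $t$. Clearly $F<0$ for $t<\min\{\gamma_1,\gamma_2\}$ and $F>0$ for $t>\max\{\gamma_1,\gamma_2\}$. Strictly between $\gamma_1$ and $\gamma_2$, the functions $f_1,f_2$ have the same sign, and the ratio
\[
\frac{Rf_2}{f_1}=\frac{(tR)f_2}{tf_1}
\]
increases in $w$. If $\gamma_2<\gamma_1$, it increases in $t$ from $0$ to $\infty$, because $tf_1$ decreases. If $\gamma_1<\gamma_2$, it decreases in $t$ from $\infty$ to $0$. Hence in all cases
\[
\operatorname{sgn}F(t,w)=\operatorname{sgn}(t-\Gamma(w))
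\]
for a continuous function $\Gamma$ with values between $\gamma_1$ and $\gamma_2$. It is nonincreasing if $\gamma_2\le\gamma_1$ and nondecreasing if $\gamma_1\le\gamma_2$.

Put $y=\xi^2\gamma'\exp(-\int_0^rb)$. Since $\xi^2\gamma'=\xi\eta'-\eta\xi'$, we have $y(0)=y(\infty)=0$. By \eqref{g2}, $y'$ has the sign of $\gamma-\Gamma(w)$. Recall that $w$ is nonincreasing in $r$.

In case (i), $\Gamma(w)-\gamma$ is nondecreasing on each interval where $y<0$. Lemma \ref{sign}, applied to $-y$, gives
\[
\gamma'\ge0,\qquad\gamma(0)\ge\Gamma(w(0))\ge\gamma_2,\qquad\omega\le\limsup_{r\to\infty}\Gamma(w)\le\gamma_1 .
\]
In case (ii), $\gamma-\Gamma(w)$ is nondecreasing on each interval where $y>0$. Lemma \ref{sign}, applied to $y$, gives $\gamma'\le0$, $\gamma(0)\le\gamma_2$ and $\omega\ge\gamma_1$.
\end{proof}

\section{Energy method}\label{en}

In this section $n=2$ or $3$, and \eqref{H} holds. By \eqref{D},
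\[
(r^{n-1}pD)'=r^{n-1}p(D^2-g).
\]
Since $D\ge0$, integration gives, for every $r\ge0$,
\begin{equation}\label{pic}
(\kappa-1)\int_r^\infty s^{n-1}p\,ds\ge\int_r^\infty s^{n-1}p\,(\delta_1p-\delta_2q)\,ds .
\end{equation}
Note that \eqref{H} means $\delta_1\ge(\kappa-1)\mu_1$ and $\delta_1>0$.

\begin{lemma}\label{nec}
The existence of a positive solution implies $\mu_2<\kappa\beta$.
\end{lemma}

\begin{proof}
Otherwise $-\delta_2\ge(\kappa-1)\beta$. Take $r=0$ in \eqref{pic}. The right side is positive, so $\kappa>1$, and then $\int p\ge\int pV_1=\int(|\nabla u|^2+p)$, which is absurd.
\end{proof}

Let $y_1=r\xi$, $y_2=r\eta$, $P_1=r^{n-1}py_1'$ and $P_2=r^{n-1}qy_2'$. The $P_i$ vanish at $0$ and $\infty$. The equations for $x\cdot\nabla u$ and $x\cdot\nabla v$ give
\begin{equation}\label{P}
\begin{aligned}
P_1'&=2r^{n-1}p\,\big[\mu_1p(1-y_1)+\beta q(1-y_2)-1\big],\\
P_2'&=2r^{n-1}q\,\big[\beta p(1-y_1)+\mu_2q(1-y_2)-\kappa\big].
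\end{aligned}
\end{equation}
For a single equation, the monotonicity of $-ru'/u$ is a familiar step in the proof of uniqueness, see \cite{K}. For the system the Pohozaev identity controls only the sum $P_1+P_2$. The bounds on the quotient allow us to separate the two terms.

\begin{proposition}\label{Ppos}
$P_1>0$ and $P_2>0$ on $(0,\infty)$.
\end{proposition}

\begin{proof}
Let $n=2$. Then $ry_1'=y_1^2+r^2(V_1-1)$, so $P_1(r)>0$ if $V_1(r)\ge1$. If $V_1(r)<1$, then $P_1'<0$ on $(r,\infty)$ by \eqref{P}, and again $P_1(r)>0$. The proof for $P_2$ is the same.

Let $n=3$. It is enough to show that
\[
Q_1=P_1-\tfrac12\mu_1r^3p^2,\qquad Q_2=P_2-\tfrac12\mu_2r^3q^2
\]
are nonnegative. By \eqref{P}, $Q_1'=r^2pe_1$ and $Q_2'=r^2qe_2$, where
\[
e_1=2\beta q(1-y_2)+\tfrac12\mu_1p-2,\qquad e_2=2\beta p(1-y_1)+\tfrac12\mu_2q-2\kappa .
\]

\emph{Step 1: $Q_1+Q_2>0$.} The Pohozaev function $H=Q_1+Q_2-\beta r^3pq$ satisfies $H'=r^2(\frac12\Pi-2p-2\kappa q)$. In
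\[
\frac\Pi{p+\kappa q}=p\,\frac{\mu_1+2\beta w+\mu_2w^2}{1+\kappa w}
\]
the last fraction increases with $w$, because $2\beta>\kappa\mu_1$. So the whole expression decreases in $r$. Lemma \ref{sign}, applied to $-H$, gives $H\ge0$.

\emph{Step 2: if $y_i(r)\ge1$, then $Q_i(r)>0$ and $y_i>1$ on $(r,\infty)$.} The function $\chi=(y_1-1)/r$ satisfies $\chi'=\chi^2+V_1-1$, hence $(r^2p\chi')'=r^2pV_1'$. Therefore
\[
r^2p\chi'=\int_r^\infty s^2p|V_1'|\,ds>\tfrac12\mu_1r^2p^2 .
\]
So $\chi$ increases, and $P_1=r^2p(\chi+r\chi')$ gives $Q_1>r^2p\chi$. The case $i=2$ is the same.

\emph{Step 3: if $\mu_1p(r)\ge4$, then $Q_1(r)\ge0$.} If $y_2\le1$ on $(0,r)$, then $e_1\ge0$ there and we are done. By Step 2 we may thus assume that $y_1<1$ on $(0,r]$ and $y_2>1$ on $[r,\infty)$.

Suppose first that $\delta_2w(r)\le\frac34\delta_1$. This inequality persists on $(r,\infty)$, and \eqref{pic} gives
\[
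\delta_1\int_r^\infty s^2p\,ds\ge\mu_1(\kappa-1)\int_r^\infty s^2p\,ds\ge\frac{\mu_1\delta_1}4\int_r^\infty s^2p^2ds .
\]
Hence
\[
Q_1(r)=-\int_r^\infty s^2pe_1\,ds\ge\int_r^\infty s^2p\,(2-\tfrac12\mu_1p)\,ds\ge0 .
\]

Suppose next that $\delta_2w(r)>\frac34\delta_1$. Then $w(r)>\frac34w(0)$ by Proposition \ref{mono}. The function $A(s)=s^2p(s)$ increases on $(0,r)$, so $L=\int_0^rs^{-1}(A^2)'ds$ satisfies $L\ge A^2(s)/s$ for $s\le r$. It follows that
\begin{align*}
\frac{Q_1(r)}\beta&\ge\int_0^r2s^2pq(1-y_2)\,ds=\int_0^r\frac As(wA)'ds\\
&=\int_0^r\Big(\frac w2\frac{(A^2)'}s+w'\frac{A^2}s\Big)ds\ge\Big(\frac32w(r)-w(0)\Big)L>0 .
\end{align*}

\emph{Step 4: conclusion.} On an interval where $Q_1<0$ we have $\mu_1p<4$ by Step 3, and $y_2$ increases by Step 1. So
\[
-\frac{e_1}q=2\beta(y_2-1)+\frac{2-\frac12\mu_1p}q
\]
increases there. Lemma \ref{sign} gives $Q_1\ge0$. In particular $y_1$ increases. On an interval where $Q_2<0$ we have $y_1\le y_2<1$ by Step 2, so $-e_2$ increases there. Lemma \ref{sign} gives $Q_2\ge0$.
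\end{proof}

\section{Nondegeneracy I}\label{nd1}

For $n=1$ the linearized system reduces to one equation of second order. Theorem \ref{pinch} shows that $1/\xi$ is either a supersolution or a subsolution of it.

\begin{theorem}\label{N1}
If $n=1$ and $\gamma_1\ne\gamma_2$, then every positive solution is nondegenerate.
\end{theorem}

\begin{proof}
Suppose not, and take $h,k$ from Lemma \ref{lin}. For $r\ne0$ put
\[
m=\frac h\xi-\frac k\eta,\qquad S=2\beta pq\xi\eta,\qquad T=\frac1{u'^2}+\frac1{v'^2}.
\]
Both $(uh,vk)$ and $(u',v')$ solve the linearized system, whence
\[
\big(u'^2(h/\xi)'\big)'=Sm=-\big(v'^2(k/\eta)'\big)' .
\]
The two expressions being differentiated vanish at infinity. So the smooth even function $J=-u'^2(h/\xi)'$ equals $v'^2(k/\eta)'$, and
\[
m'=-TJ,\qquad J'=-Sm .
\]
If $m\equiv J\equiv0$ on $(0,\infty)$, then $(h,k)=c(\xi,\eta)$ there. Since $h'(0)=0<\xi'(0)$, this forces $c=0$, which is excluded. Hence $(Jm)'=-Sm^2-TJ^2<0$ on $(0,\infty)$. As $Jm\to0$ at infinity, $m$ has no zero in $(0,\infty)$.

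Now define
\[
m_0=\frac1\xi,\qquad J_0=-\frac{m_0'}T=\sigma p\xi',\qquad\sigma=\frac{\gamma^2q}{p+\gamma^2q},\qquad E=J_0'+Sm_0 .
\]
Then $(J_0m-Jm_0)'=Em$. The function $E$ is smooth and odd, so $Em$ is bounded near $0$. The function $J_0m-Jm_0$ is odd with at most a simple pole at $0$. Its derivative is bounded near $0$, so there is no pole and it tends to $0$ there. It also vanishes at infinity. Thus
\begin{equation}\label{Em}
\int_0^\infty Em\,dr=0 .
\end{equation}

It remains to find the sign of $E$. From
\[
\sigma'=2\sigma(1-\sigma)\Big(\frac{\gamma'}\gamma-(\gamma-1)\xi\Big),\qquad(p\xi')'=-2p\xi(\mu_1p+\beta\gamma q)
\]
we get
\[
\frac E{2\sigma p^2}=\frac{\xi'}{p+\gamma^2q}\Big(\frac{\gamma'}\gamma-(\gamma-1)\xi\Big)+\Big(\frac\beta\gamma-\mu_1\Big)\xi .
\]
By \eqref{mu} and \eqref{xi} this becomes
\[
\frac E{2\sigma p^2}=2f_1\xi+\frac{\xi'\gamma'}{\gamma(p+\gamma^2q)}+\frac{(\gamma-1)\xi\,(f_1p^2+f_2q^2+q\xi\gamma')}{(p+\gamma q)(p+\gamma^2q)} .
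\]
By Theorem \ref{pinch}, the three functions $f_1(\gamma)$, $f_2(\gamma)$, $\gamma'$ are all nonnegative or all nonpositive on $(0,\infty)$, and $f_1(\gamma)\not\equiv0$. Since $\gamma\ge1$ and $\xi,\xi'>0$, the function $E$ has one sign and is not identically zero. This contradicts \eqref{Em}.
\end{proof}

\section{Nondegeneracy II}\label{nd2}

Let $n=2$ or $3$ and assume \eqref{H}. We use a comparison argument of Perron--Frobenius type for the derivatives $h',k'$.

Consider radial $C^1$ pairs $z=(h,k)$ with $ph$ and $qk$ bounded. Define $X,Y$ as in \eqref{hk}, and set
\[
\Phi[z](r)=2\int_0^rs^{n-1}(pX,\,qY)\,ds .
\]
We call $z$ \emph{balanced} if $\Phi[z](\infty)=0$. Inequalities and absolute values of pairs are understood componentwise.

By \eqref{H} and Lemma \ref{nec},
\[
d=\beta^2-\mu_1\mu_2>0,\qquad\theta_1=\frac{\kappa\beta-\mu_2}d>0,\qquad\theta_2=\frac{\beta-\kappa\mu_1}d\ge0 .
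\]
These numbers satisfy $\mu_1\theta_1+\beta\theta_2=1$ and $\beta\theta_1+\mu_2\theta_2=\kappa$. Our comparison pair is
\[
z_0=(h_0,k_0)=\Big(1-y_1-\frac{\theta_1}p,\ 1-y_2-\frac{\theta_2}q\Big).
\]
By \eqref{P}, $\Phi[z_0]=(P_1,P_2)$, so $z_0$ is balanced. Also
\begin{equation}\label{z0}
-r^{n-1}ph_0'=P_1+2\theta_1r^{n-1}\xi,\qquad-r^{n-1}qk_0'=P_2+2\theta_2r^{n-1}\eta .
\end{equation}
By Proposition \ref{Ppos}, $h_0$ and $k_0$ are strictly decreasing. Finally, let
\[
M(r)=2\int_0^rs^{n-1}\begin{pmatrix}\mu_1p^2&\beta pq\\ \beta pq&\mu_2q^2\end{pmatrix}ds,\qquad B=M(\infty).
\]

\begin{lemma}\label{det}
$\det B<0$.
\end{lemma}

\begin{proof}
If $w$ is constant, this follows from $d>0$. Otherwise let $X,Y$ correspond to $z_0$. Integrating by parts and using Propositions \ref{mono} and \ref{Ppos}, we find
\[
a:=\int qX=-c_n\int_0^\infty w'P_1\,dr>0,\qquad b:=-\int pY=c_n\int_0^\infty(1/w)'P_2\,dr>0,
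\]
with $c_n=|S^{n-1}|/2$. There are no boundary terms, because $P_2/w=r^{n-1}py_2'\to0$. We have $dph_0=\beta Y-\mu_2X$, $dqk_0=\beta X-\mu_1Y$ and $\int pX=\int qY=0$. Hence
\[
d\int p^2h_0=-\beta b,\quad d\int pqh_0=-\mu_2a,\quad d\int pqk_0=\mu_1b,\quad d\int q^2k_0=\beta a .
\]
The functions $h_0,k_0$ are strictly decreasing, and $w$ is nonincreasing and not constant. Chebyshev's integral inequality for the measures $p^2dx$ and $pq\,dx$ gives
\[
\frac{\int pqh_0}{\int pq}>\frac{\int p^2h_0}{\int p^2},\qquad\frac{\int q^2k_0}{\int q^2}>\frac{\int pqk_0}{\int pq}.
\]
That is, $\mu_2a\int p^2<\beta b\int pq$ and $\mu_1b\int q^2<\beta a\int pq$. The product of these two inequalities is the claim.
\end{proof}

\begin{lemma}\label{cone}
If $z$ is bounded and balanced, and $z'\le0$, then $\Phi[z]\ge0$.
\end{lemma}

\begin{proof}
Regard pairs as columns. Writing $z(s)=z(\infty)+\int_s^\infty|z'|$, we have
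\[
\Phi[z](r)=M(r)z(\infty)+\int_0^\infty M(\min\{r,s\})\,|z'(s)|\,ds .
\]
The condition $\Phi[z](\infty)=0$ determines $z(\infty)$, and gives
\[
\Phi[z](r)=\int_0^\infty C(r,s)\,|z'(s)|\,ds,
\]
where $C(r,s)=M(r)B^{-1}(B-M(s))$ for $r\le s$, and $C(s,r)=C(r,s)^T$. We show that the entries of $C(r,s)$ are positive for $0<r\le s$.

Let $t_i=B_{i2}/B_{i1}$. Then
\[
B=B_{11}\begin{pmatrix}1&t_1\\t_1&t_1t_2\end{pmatrix},
\]
and $t_2<t_1$ by Lemma \ref{det}. In either row of the integrand of $M$, the ratio of the second entry to the first is a constant multiple of $w$, hence nonincreasing. So the $i$-th row of $M(r)$ is a positive multiple of $(1,t)$ with $t\ge t_i\ge t_2$. Likewise the $j$-th column of the symmetric matrix $B-M(s)$ is a positive multiple of $(1,t')^T$ with $0<t'\le t_j\le t_1$. Finally,
\[
(1,t)B^{-1}(1,t')^T=\frac{(t-t_2)(t_1-t')+t'(t_1-t_2)}{B_{11}t_1(t_1-t_2)}>0 .\qedhere
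\]
\end{proof}

\begin{theorem}\label{N2}
If $n=2$ or $3$ and \eqref{H} holds, then every positive solution is nondegenerate.
\end{theorem}

\begin{proof}
Suppose not, and take $z=(h,k)$ from Lemma \ref{lin}. Then $\Phi[z]=-r^{n-1}(ph',qk')$, and $z$ is balanced. As $B$ is invertible, we can choose the constants of integration so that the bounded pair $\hat z$ with $\hat z'=-|z'|$ is balanced. Lemma \ref{cone}, applied to $\hat z+z$ and $\hat z-z$, gives
\begin{equation}\label{dom}
\Phi[\hat z]\ge|\Phi[z]|=r^{n-1}(p|h'|,\,q|k'|).
\end{equation}
We integrate $\int_0^\infty z_0\cdot M'\hat z\,dr$ by parts in two ways. The boundary terms vanish, since the components of $\Phi[\hat z]$ are $o(p)$ and $o(q)$ at infinity. The result is
\[
\int_0^\infty(P_1|h'|+P_2|k'|)\,dr=\int_0^\infty\Phi[\hat z]\cdot(-z_0')\,dr .
\]
By \eqref{dom} and \eqref{z0}, the right side is at least
\[
\int_0^\infty(P_1|h'|+P_2|k'|)\,dr+2\int_0^\infty r^{n-1}(\theta_1\xi|h'|+\theta_2\eta|k'|)\,dr .
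\]
Since $\theta_1>0$ and $\theta_2\ge0$, $h$ is constant. By \eqref{hk}, $X\equiv0$, so $\beta Y=dph$. Now $\int qY=0$ gives $h=0$, and then $X\equiv0$ gives $k=0$, a contradiction.
\end{proof}

\section{Nonexistence and uniqueness via continuation}\label{uni}

We count solutions by deforming the parameters $\pi=(\kappa,\mu_1,\mu_2,\beta)$. This way of passing from nondegeneracy to uniqueness is well known, see for instance \cite{FL}. Compactness arguments like the next one appear in \cite{BZZ}.

\begin{lemma}\label{cpt}
Let $\pi_j\to\pi\in(0,\infty)^4$, where $\beta\ne\beta_1$ and $\beta\ne\beta_2$ at $\pi$. Let $(u_j,v_j)$ be positive radial solutions for $\pi_j$. Then a subsequence converges in $H^2\times H^2$ to a positive solution for $\pi$.
\end{lemma}

\begin{proof}
Let $K_j=\max\{u_j(0),v_j(0)\}$. If $K_j\to\infty$, a subsequence of $K_j^{-1}(u_j,v_j)(x/K_j)$ converges locally, and one component of the limit contradicts (c). So we may assume that $(u_j,v_j)\to(u,v)$ in $C^2_{loc}$, where $u,v$ are nonnegative and radially nonincreasing.

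At the maximum of $u_j$ we have $V_1(0)\ge1$, so the limit is not zero. For each $j$ the function $u'^2+v'^2-p-\kappa q+\Pi/2$ is nonincreasing and tends to $0$. Thus $\Pi\ge2(p+\kappa q)$ at the origin, and this passes to the limit. A constant solution satisfies $\Pi=p+\kappa q$, so the limit is not constant.

Suppose $l=u(\infty)>0$. The equation forces $V_1(\infty)=1$, and then
\[
-\Delta(u-l)=u\,(V_1-V_1(\infty))\ge2\mu_1l^2(u-l).
\]
Testing with the first Dirichlet eigenfunction of a large ball shows that $u\equiv l$. Then $V_1\equiv1$ and $v$ is constant too, which was excluded. So $u(\infty)=0$, and likewise $v(\infty)=0$.

By monotonicity, $u_j$ and $v_j$ are uniformly small outside a fixed ball for large $j$. Hence $u_j/u_j(0)$ and $v_j/v_j(0)$ decay exponentially, uniformly in $j$, and $(u_j,v_j)$ converges in $H^2\times H^2$. If $v\equiv0$, then $u=\mu_1^{-1/2}U$ by (a). A subsequence of $v_j/v_j(0)$ then tends to a positive $H^1$ solution of $-\Delta\phi+\kappa\phi=(\beta/\mu_1)U^2\phi$, so $\beta=\beta_1$. In the same way $u\equiv0$ implies $\beta=\beta_2$. Hence $u,v>0$.
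\end{proof}

\begin{lemma}\label{count}
\begin{enumerate}
\item[(i)] A nondegenerate positive radial solution continues to a locally unique positive radial solution for all nearby parameters.
\item[(ii)] Let $\mathcal P$ be a connected set of parameters on which $\beta\ne\beta_1$, $\beta\ne\beta_2$ and all positive solutions are nondegenerate. Then the number of positive solutions is finite and constant on $\mathcal P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The linearization, as a map from radial $H^2$ pairs to radial $L^2$ pairs, is an injective compact perturbation of an isomorphism. So the implicit function theorem applies. Since $H^2\subset L^\infty$, the continued solution is positive on a ball outside of which $V_1<1$ and $V_2<\kappa$. By the maximum principle it is positive everywhere. This proves (i). By (i) and Lemma \ref{cpt}, the number of solutions is finite and locally constant on $\mathcal P$.
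\end{proof}

The deformation ends at equal frequencies, where the count is due to Wei and Yao \cite{WY}. It can also be read off from Proposition \ref{mono}. Let $\kappa=1$, and suppose that $\beta>\max\{\mu_1,\mu_2\}$, or that $n=1$ and $\beta<\min\{\mu_1,\mu_2\}$. The proposition applies to both $v/u$ and $u/v$, so $w$ is constant. By (a), $(p,q)=(c_1,c_2)U^2$ with
\[
\mu_1c_1+\beta c_2=\beta c_1+\mu_2c_2=1 .
\]
This linear system has exactly one solution, and it is positive.

\begin{proof}[Proof of Theorem \ref{A}]
(i). Within $\{\kappa\ge1\}$, each of the sets $\{\beta>\max\{\beta_1,\beta_2\}\}$ and $\{\beta<\min\{\beta_1,\beta_2\}\}$ is connected and contains points with $\kappa=1$. On them $\gamma_1\ne\gamma_2$ by \eqref{sg}. Theorem \ref{N1} and Lemma \ref{count} give the claim.

(ii). Here $\gamma_1=\gamma_2=\omega$. By Theorem \ref{pinch}, $\gamma\equiv\omega$, so $v=cu^\omega$ and $u=u_c$. Conversely, the scalar equation has exactly one positive even decaying solution $u=u_c$, determined by the first integral
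\[
\xi^2=1-\frac{\mu_1}2u^2-\frac{\beta c^2}{\omega+1}u^{2\omega}.
\]
For $v=cu^\omega$ we then have
\[
\frac{v''}v=\omega\frac{u''}u+\omega(\omega-1)\xi^2=\omega^2-\frac{\omega(\omega+1)}2\mu_1p-\frac{2\omega^2}{\omega+1}\beta q=\kappa-V_2 .
\]

(iii). By Theorem \ref{pinch} and \eqref{sg}, the existence of a positive solution implies
\begin{equation}\label{prod}
(\beta-\beta_1)(\beta-\beta_2)\ge0 .
\end{equation}
Suppose there is one. If $\gamma_1=\gamma_2$, then both equal $\omega$, and we are in case (ii). Otherwise the solution is nondegenerate, so \eqref{prod} holds for all nearby $\mu_1,\mu_2$ by Lemma \ref{count}(i). This forces strict inequality, and we are in case (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\mathcal R$ be the set of parameters with $\kappa\ge1$ that satisfy \eqref{H}. On $\mathcal R$ we have $\beta>\beta_1$, and all positive solutions are nondegenerate by Theorem \ref{N2}.

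(i). From a point of $\mathcal R\cap\{\beta>\beta_2\}$, first decrease $\mu_2$ until $\mu_2<\beta$, then decrease $\kappa$ to $1$. The path stays in this set, since $\beta_2\le\mu_2$. By Lemma \ref{count} there is exactly one positive solution.

(ii). If $\beta<\beta_2$, increase $\mu_2$ until $\mu_2\ge\kappa\beta$. The path stays in $\mathcal R\cap\{\beta<\beta_2\}$, so there is no positive solution by Lemmas \ref{nec} and \ref{count}. A solution with $\beta=\beta_2$ would continue to slightly larger $\mu_2$, where $\beta<\beta_2$. So there is none in this case either.
\end{proof}

\section{Existence of multiple solutions}\label{mul}

Let $n=2$ or $3$. Points have zero capacity in these dimensions, which allows a concentrated pair to compete with the solution $(\mu_1^{-1/2}U,0)$.

\begin{proof}[Proof of Theorem \ref{C}]
On radial $H^1$ pairs put
\[
\|(u,v)\|^2=\int(|\nabla u|^2+u^2+|\nabla v|^2+\kappa v^2),
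\]
\[
N(u,v)=\frac{\int(\mu_1u_+^4+2\beta u_+^2v_+^2+\mu_2v_+^4)}{\|(u,v)\|^4}.
\]
We regard $N$ as a $C^1$ function on the unit sphere. The radial embedding of $H^1$ in $L^4$ is compact, so $N$ attains its maximum and satisfies the Palais--Smale condition at positive levels. A critical point with $N>0$ is a multiple of a nonnegative solution of \eqref{sys}. Let $c_0=1/\int U^4$. By (a), this solution is positive unless its level is
\[
N_1=\mu_1c_0\qquad\text{or}\qquad N_2=\mu_2c_0\kappa^{\frac n2-2}.
\]

For small $(\phi,\psi)$ with $\phi$ orthogonal to $U$ in $H^1$,
\[
\frac{N(U+\phi,\psi)}{N_1}\le1-2c_0\Big(\|(\phi,\psi)\|^2-3\int U^2\phi^2-\frac\beta{\mu_1}\int U^2\psi^2\Big)+O(\|(\phi,\psi)\|^3).
\]
The quadratic form in parentheses is coercive, by (a) and $\beta<\beta_1$. Hence the supremum of $N$ on the boundary of a small ball around the direction $(U,0)$ is less than $N_1=N(U,0)$.

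Fix a radial function $0\le\phi_0\in C_c^\infty$, equal to $1$ near the origin, with
\[
\delta:=\|\phi_0\|_{H^1}^2<\frac\varepsilon{4c_0}.
\]
This is possible because $n\ge2$. Fix also a nonzero radial function $0\le\psi_0\in C_c^\infty$ supported in $\{\phi_0=1\}$, and choose $\tau>0$ with $\|(0,\tau\psi_0)\|^2=\delta$. For large $\kappa$ we have $\tau^2\int\psi_0^2\ge\delta/(2\kappa)$, and so
\[
N(\phi_0,\tau\psi_0)\ge\frac\beta{4\kappa\delta}\ge\frac{\varepsilon\mu_1}{4\delta}>N_1 .
\]

Join $(U,0)$ to $(\phi_0,0)$ and then to $(\phi_0,\tau\psi_0)$ by segments. Along this path $N\ge N_*$, where $N_*>0$ does not depend on $\kappa$ or $\beta$. The mountain pass theorem for $-N$ gives a critical level in $[N_*,N_1)$. The maximum of $N$ is a critical level above $N_1$. For large $\kappa$ we have $N_2<N_*$, so both levels belong to positive solutions.
\end{proof}

\begin{thebibliography}{99}

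\bibitem{AC} A. Ambrosetti and E. Colorado, \emph{Standing waves of some coupled nonlinear Schr\"odinger equations}, J. London Math. Soc. (2) 75 (2007), 67--82.

\bibitem{BW} T. Bartsch and Z.-Q. Wang, \emph{Note on ground states of nonlinear Schr\"odinger systems}, J. Partial Differential Equations 19 (2006), 200--207.

\bibitem{BZZ} T. Bartsch, X. Zhong and W. Zou, \emph{Normalized solutions for a coupled Schr\"odinger system}, Math. Ann. 380 (2021), 1713--1740.

\bibitem{BS} J. Busca and B. Sirakov, \emph{Symmetry results for semilinear elliptic systems in the whole space}, J. Differential Equations 163 (2000), 41--56.

\bibitem{CLWY} H.-G. Chen, Y. Liu, J. Wei and W. Yang, \emph{On Sirakov's equal-frequency uniqueness conjecture}, arXiv:2607.28279.

\bibitem{CW} R. Chen and J. Wang, \emph{Uniqueness and nondegeneracy of positive solutions for a quadratic Schr\"odinger system}, arXiv:2612.05010.

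\bibitem{CZ} Z. Chen and W. Zou, \emph{An optimal constant for the existence of least energy solutions of a coupled Schr\"odinger system}, Calc. Var. Partial Differential Equations 48 (2013), 695--711.

\bibitem{FL} R. Frank and E. Lenzmann, \emph{Uniqueness of non-linear ground states for fractional Laplacians in $\mathbb R$}, Acta Math. 210 (2013), 261--318.

\bibitem{I} N. Ikoma, \emph{Uniqueness of positive solutions for a nonlinear elliptic system}, NoDEA Nonlinear Differential Equations Appl. 16 (2009), 555--567.

\bibitem{JN} H. Jiang and W.-M. Ni, \emph{A priori estimates of stationary solutions of an activator-inhibitor system}, Indiana Univ. Math. J. 56 (2007), 681--732.

\bibitem{K} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{LW} T.-C. Lin and J. Wei, \emph{Ground state of $N$ coupled nonlinear Schr\"odinger equations in $\mathbb R^n$, $n\le3$}, Comm. Math. Phys. 255 (2005), 629--653.

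\bibitem{MMP} L. Maia, E. Montefusco and B. Pellacci, \emph{Positive solutions for a weakly coupled nonlinear Schr\"odinger system}, J. Differential Equations 229 (2006), 743--767.

\bibitem{M} S. V. Manakov, \emph{On the theory of two-dimensional stationary self-focusing of electromagnetic waves}, Soviet Phys. JETP 38 (1974), 248--253.

\bibitem{QS} P. Quittner and Ph. Souplet, \emph{Superlinear Parabolic Problems}, 2nd ed., Birkh\"auser, 2019.

\bibitem{R} R. Rajaraman, \emph{Solitons of coupled scalar field theories in two dimensions}, Phys. Rev. Lett. 42 (1979), 200--204.

\bibitem{S} B. Sirakov, \emph{Least energy solitary waves for a system of nonlinear Schr\"odinger equations in $\mathbb R^n$}, Comm. Math. Phys. 271 (2007), 199--221.

\bibitem{WY} J. Wei and W. Yao, \emph{Uniqueness of positive solutions to some coupled nonlinear Schr\"odinger equations}, Commun. Pure Appl. Anal. 11 (2012), 1003--1011.

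\bibitem{WZZ} J. Wei, X. Zhong and W. Zou, \emph{On Sirakov's open problem and related topics}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 23 (2022), 959--992.

\end{thebibliography}
\end{document}
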